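\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\O}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\wdh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Altered Local Uniformization by Cutting Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zavyalov's altered local uniformization theorem, in a stronger form. Let $\X$ be a quasi-compact admissible formal $\O_K$-scheme with smooth generic fiber. After a finite Galois extension of $K$, Zariski coverings and rig-isomorphisms break $\X$ into quotients $\X'/G$, where $\X'$ is affine and polystable and the finite group $G$ acts freely on its generic fiber. If $K$ is discretely valued, $\X'$ is strictly semi-stable. The only deep inputs are stable modification of curves over a valuation ring and Elkik's algebraization. Log geometry and polyhedral subdivision theorems are not used.
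\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical Overview}
Let $K$ be a field that is complete for a valuation of rank one. A smooth quasi-compact rigid space over $K$ is expected to acquire a polystable formal model over a finite extension (see \cite{ALPT} for the algebraic conjecture). One can prove statements of this kind after passing to an \'etale covering. Building on de Jong's method \cite{dJ}, Hartl \cite{Hartl} found an \'etale covering with a strictly semi-stable model when $K$ is discretely valued. Temkin \cite{T3} extended this to every $K$ by means of his stable modification theorem \cite{T1,T2}.

Some questions are local only for the Zariski topology of a formal model, and an arbitrary \'etale covering does not help with them. With Poincar\'e duality in view, Zavyalov \cite[Theorems 1.3 and 1.4]{Z} showed that the covering can be made of torsors under finite groups, and that the quotients can be reached from a given model by Zariski coverings and rig-isomorphisms.

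His proof has two halves. The first builds an equivariant tower of semi-stable curves, using relative Riemann--Zariski spaces, flattening, and a descending induction that rebuilds the tower at each stage. The second shows that the tower is log smooth, by noetherian approximation and de Jong's alteration theorem. It then applies the subdivision theorem of \cite{ALPT}, or that of \cite{KKMS} in the discretely valued case. The group action is not carried through the second half.

\subsection{Our results}
We prove Zavyalov's theorems by a single induction on the dimension, which keeps the group action to the end.

A \emph{rig-isomorphism} is a morphism of quasi-compact admissible formal schemes that is an isomorphism on generic fibers. As in \cite{Z}, a finite family of morphisms to $\X$ is a \emph{composition of Zariski coverings and rig-isomorphisms} if it arises from $\{\mathrm{id}_\X\}$ in finitely many steps, each of which replaces one member by a finite open covering of it or by a rig-isomorphism to it.

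\begin{thm}\label{main}
Let $\X$ be a quasi-compact, quasi-separated admissible formal $\O_K$-scheme with smooth generic fiber. There exist a finite Galois extension $K'/K$, finitely many affine admissible formal $\O_{K'}$-schemes $\X'_i$ with actions of finite groups $G_i$, and $G_i$-invariant morphisms $g_i\colon\X'_i\to\X_{\O_{K'}}$ with the following properties.
\begin{enumerate}
\item On generic fibers, $g_i$ is a $G_i$-torsor over an affinoid open $U_i\subset\X_{K'}$, and the $U_i$ cover $\X_{K'}$. In particular, $\bigsqcup_i g_i$ is a rig-\'etale covering.
\item The geometric quotient $\X'_i/G_i$ is an affine admissible formal $\O_{K'}$-scheme with generic fiber $U_i$. The family $\{\X'_i/G_i\to\X_{\O_{K'}}\}$ is a composition of Zariski coverings and rig-isomorphisms.
\item Each $\X'_i$ is \'etale over a formal scheme
\[
\Spf\frac{\O_{K'}\langle t_{1,0},\dots,t_{1,n_1},\dots,t_{l,0},\dots,t_{l,n_l}\rangle}{(t_{1,0}\cdots t_{1,n_1}-c_1,\ \dots,\ t_{l,0}\cdots t_{l,n_l}-c_l)},\qquad c_j\in\O_{K'}\setminus\{0\}.
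\]
If $K$ is discretely valued, then $l=1$ and $c_1$ is a uniformizer of $K'$.
\item Each $\X'_i$ is a successive rig-smooth semi-stable curve fibration over $\Spf\O_{K'}$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorems 1.3 and 1.4 of \cite{Z} assert (1), (2) and (4), with $\X'_i$ only formally quasi-projective and with $U_i$ and $\X'_i/G_i$ only quasi-compact. In place of (3), they give a further finite extension $K''/K'$ and rig-isomorphisms $h_i\colon\X''_i\to\X'_{i,\O_{K''}}$, where $\X''_i$ is rig-smooth and polystable, and strictly semi-stable if $K$ is discretely valued. Both theorems follow from Theorem~\ref{main} with $K''=K'$ and $h_i=\mathrm{id}$.
\end{rmk}

\subsection{Ideas of the main proofs}
Apart from standard algebraic and formal geometry, we quote two results: Temkin's stable modification theorem over a valuation ring (Theorem~\ref{temkin}) and Elkik's algebraization (Theorem~\ref{elkik}). Both are also inputs to \cite{Z}. No result of \cite{Z} is used.

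We always subdivide \emph{below} the torsor, by rational coverings, and use the integral closure as the model \emph{above}. The group action and the description of the quotient then need no bookkeeping. There are three steps.
\begin{itemize}\itemsep0.4em
\item Over a valuation ring, we cover a curve by invariant pieces that are \'etale over an annulus $uv=b$, with $u$, $v$ and $b$ invariant up to units. One normalized blow-up of the stable modification produces these coordinates.
\item We extend this to any base by Zorn's lemma.
\item By induction, the base is polystable and $b=t_1\cdots t_r$ is a product of its coordinates. We cut the annulus into $r$ annuli $u_jv_j=t_j$. Such an equation merely splits one coordinate of the base into two, so each piece is polystable. This step (Lemma~\ref{cut}) replaces the whole second half of the proof in \cite{Z}.
\end{itemize}

Several ideas are borrowed. Induction by curve fibrations is de Jong's, and we set it up as Temkin does in \cite{T3}. The passage through semi-valuation rings comes from \cite{T2}. Keeping the covering Galois by multiplying with a torsor pulled back from the base is Zavyalov's device. Abramovich and de Jong \cite{AdJ} blow up the singular locus so that a group cannot exchange the branches of a node. The cutting of annuli is close to \cite[3.6]{dJ} and to the inductive triangulation of Nakajima polytopes in \cite{DHZ}. What we add is the use of coordinates that are invariant up to units, which allows the cutting to be done below the torsor and inside the induction.

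\section{Terminology}

Fix $\pi\in K$ with $0<|\pi|<1$. A \emph{model} is an $\O_K$-algebra $A$ without $\pi$-torsion, possibly zero. We put $A_K=A[1/\pi]$. Given maps of models $D\to A$ and $D\to D'$, we write $A_{D'}$ for $A\otimes_DD'$ modulo its $\pi$-power torsion.

\begin{defn}\label{dissection}
A \emph{dissection} of a model $A$ is a finite family of $A$-models obtained from $\{A\}$ by finitely many moves of the following two kinds.
\begin{enumerate}
\item[(a)] Replace a member $M$ by $M[1/s]$, where $s\in1+\pi M$.
\item[(b)] Given $f_1,\dots,f_r$ that generate the unit ideal of $M_K$, replace $M$ by the $r$ rings $M[f_1/f_i,\dots,f_r/f_i]\subset M_K[1/f_i]$.
\end{enumerate}
\end{defn}

The $i$-th ring in (b) has generic fiber $M_K[1/f_i]$. If $\pi\in M^\times$, then (a) with $s=0$ replaces $M$ by the zero ring. A dissection $\{A_i\}$ of $A$ pulls back along any map of models $A\to A'$ to the dissection $\{(A_i)_{A'}\}$. A dissection of a filtered colimit of models is pulled back from one of the terms.

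\begin{defn}
A \emph{cover} of a model $A$ is a finite \'etale $A_K$-algebra $E$ of constant positive rank. It is \emph{Galois} if it is given the structure of a torsor under a finite group. We write $E^+$ for the integral closure of $A$ in $E$. An element $f\in E^\times$ is \emph{balanced} if $f^e\in A_K^\times\cdot(E^+)^\times$ for some $e\geq1$.
\end{defn}

A cover of rank $n$ maps to a Galois cover, namely the $S_n$-torsor of orderings of its sheets. Balanced elements form a group and are preserved by maps of pairs $(A,E)\to(A',E')$. If $E$ is Galois with group $G$, then
\begin{equation}\label{criterion}
f\text{ is balanced}\iff gf/f\in(E^+)^\times\text{ for all }g\in G.
\end{equation}
Indeed, if $f$ is balanced, then a power of $gf/f$ lies in $(E^+)^\times$, and hence so does $gf/f$. For the converse, compare $f^{|G|}$ with the norm of $f$.

For a ring $C$ and $b\in C$ we put
\[
N(C,b)=C[x,y]/(xy-b).
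\]
This is a free $C$-module with basis $1,x,x^2,\dots,y,y^2,\dots$.

\begin{lemma}\label{closed}
Let $C$ be a model that is integrally closed in $C_K$, and let $b\in C\cap C_K^\times$. Then every \'etale $N(C,b)$-algebra $B$ is a model that is integrally closed in $B_K$.
\end{lemma}
\begin{proof}
The basis shows that $N(C,b)=C[x^{\pm1}]\cap C[y^{\pm1}]$ inside $C_K[x^{\pm1}]$, and both rings on the right are integrally closed there. Integral closure commutes with \'etale base change.
\end{proof}

\begin{defn}\label{annular}
A \emph{curve} over a model $D$ is a triple $\CC=(A,E,\Phi)$, where $A$ is a finitely generated $D$-model with $A_K$ \'etale over $D_K[T]$, $E$ is a Galois cover of $A$, and $\Phi\subset E^+$ is a finite set of balanced elements.

Let $F$ be a cover of $D$, and let $B=(E\otimes_{D_K}F)^+$ be the integral closure of $A$ in $E\otimes_{D_K}F$. We say that $\CC$ is \emph{annular over $F$} if there are balanced elements $b\in F^+$ and $u,v\in B$ with $uv=b$ such that
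\begin{enumerate}
\item the map $N(F^+,b)\to B$ given by $(u,v)$ is \'etale;
\item each $f\in\Phi$ lies in $B^\times\cdot c_fu^mv^n$ for some balanced $c_f\in F^+$ and $m,n\geq0$.
\end{enumerate}
A curve restricts to a curve on each member of a dissection of $A$. We say that $\CC$ is \emph{piecewise annular} if, for some cover $F$ of $D$ and some dissection of $A$, all these restrictions are annular over $F$.
\end{defn}

A map of models $D\to D'$ gives a curve $\CC_{D'}=(A_{D'},E\otimes_DD',\Phi)$ over $D'$.

\begin{lemma}\label{base-change}
Let $(D,F)\to(D',F')$ be a map of models with covers. If $\CC$ is annular over $F$, then $\CC_{D'}$ is annular over $F'$, with the same $b,u,v,c_f$. In particular, any base change of a piecewise annular curve is piecewise annular.
\end{lemma}
\begin{proof}
The ring $B\otimes_{F^+}F'^+$ is \'etale over $N(F'^+,b)$. By Lemma~\ref{closed} it is an integrally closed subring of its generic fiber $E\otimes_{D_K}F'$. It contains $A_{D'}$ and is integral over it, so it is the integral closure of $A_{D'}$.
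\end{proof}

\section{Curves Over Valuation Rings}\label{valuation}

In this section the model $R$ is a valuation ring such that $\pi\notin R^\times$ and $k=R_K$ is a field. For a finite Galois extension $k'/k$, let $R'$ be the integral closure of $R$ in $k'$. It is semi-local, and its local rings are valuation rings. We also recall that a local ring of an \'etale algebra over a valuation ring, at a prime over the maximal ideal, is a valuation ring with the same value group \cite[Tag 0ASJ]{Stacks}.

\begin{thm}[Temkin]\label{temkin}
Let $Y$ be an affine flat $R$-scheme of finite type whose generic fiber is smooth of pure dimension one. For every large enough finite Galois extension $k'/k$ there is a proper morphism $W\to Y_{R'}$, the \emph{stable modification}, with the following properties. It is an isomorphism over $k'$ and is compatible with enlarging $k'$. The scheme $W$ is flat and finitely presented over $R'$, its geometric fibers are nodal curves, and $\omega_{W/R'}$ is ample. The action of $\Aut_R(Y)\times\Gal(k'/k)$ on $Y_{R'}$ lifts to $W$.
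\end{thm}

This is \cite[Theorems 1.1 and 1.5, Corollaries 1.3 and 1.6]{T1} for the base $\Spec R$. Those results apply because $Y$ is finitely presented \cite[Tag 053E]{Stacks} with fibers of pure dimension one \cite[IV, 14.3.10]{EGA}. The generically \'etale alteration of $\Spec R$ that they provide is dominated by some $\Spec R'$, by the valuative criterion of properness.

We need two lemmas. The second is a form of the classical description of units on an annulus.

\begin{lemma}\label{constants}
Let $\q\subset R'$ be a prime and $c\in R'_\q\setminus\{0\}$. Then $cR'_\q$ is generated by a balanced element of $R'$.
\end{lemma}
\begin{proof}
We may assume that $c\in R'$, and then that $\q$ is maximal. As $k'/k$ is finite, $c^eR'_\q=c_0R'_\q$ for some $e\geq1$ and $c_0\in R$. After multiplying $c$ by an element outside $\q$, we have $c^e\in c_0R'$. The same then holds for the conjugates of $c$, so $c$ divides all of them in $R'_\q$. The conjugates generate a Galois-stable invertible ideal of the semi-local ring $R'$. This ideal is principal, and a generator is balanced by \eqref{criterion}.
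\end{proof}

\begin{lemma}\label{units}
Let $(S,\m)$ be a valuation ring with fraction field $L$, and let $b\in S\setminus\{0\}$. Let $Q$ be a local ring of an \'etale $N(S,b)$-algebra at a prime over $\m$, and let $u,v\in Q$ be the images of $x,y$. If $f\in Q$ is invertible in $Q\otimes_SL$, then $f\in Q^\times\cdot cu^mv^n$ for some $c\in S\setminus\{0\}$ and $m,n\geq0$.
\end{lemma}
\begin{proof}
Let $\eta$ run over the primes of $Q$ that are minimal over $\m Q$. Each $Q_\eta$ is a local ring of an \'etale algebra over the Gauss valuation ring of $L(x)$ or $L(y)$. So it is a valuation ring with the same value group as $S$.

We claim that an element $g\in Q\otimes_SL$ lying in every $Q_\eta$ lies in $Q$. By prime avoidance, $sg\in Q$ for some $s\in Q$ outside all the $\eta$. Then $s$ is a non-zero-divisor in the reduced ring $Q/\m Q$. Hence it is a non-zero-divisor in $Q$, and $Q/sQ$ is $S$-flat \cite[IV, 11.3.7]{EGA}. The class of $sg$ in $Q/sQ$ is $S$-torsion, so it vanishes, and $g\in Q$.

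If $u$ or $v$ is a unit, there is only one $\eta$. Choose $c\in S$ with $f/c\in Q_\eta^\times$. The claim gives $f/c\in Q^\times$.

Otherwise the primes are $\eta_1=(\m,v)$ and $\eta_2=(\m,u)$, and $Q/\eta_1$ is a discrete valuation ring with uniformizer $u$. Choose $c\in L^\times$ and $m\in\mathbf Z$ such that $h=f/(cu^m)$ is a unit of $Q_{\eta_1}$ whose residue is a unit of $Q/\eta_1$. One of $h,h^{-1}$ lies in $Q_{\eta_2}$. That one lies in $Q$, and it is a unit because it is a unit modulo $\eta_1$. Thus $f\in Q^\times\cdot cu^m$. If $m\geq0$, we conclude by noting that $c\in Q_{\eta_1}\cap L=S$. If $m<0$, then $cu^m=(cb^m)v^{-m}$ and $cb^m\in Q_{\eta_2}\cap L=S$.
\end{proof}

\begin{prop}\label{curve-val}
Every curve $(A,E,\Phi)$ over $R$ is piecewise annular. One can take for $F$ a finite Galois extension $k'/k$, and for the dissection a single move (b).
\end{prop}
\begin{proof}
Let $G$ be the group of $E$. Choose a $G$-stable finite $A$-subalgebra of $E^+$ with generic fiber $E$, and let $Y$ be its spectrum. Theorem~\ref{temkin} gives $W\to Y_{R'}$ with an action of $\Gamma=G\times\Gal(k'/k)$. The generic fiber $\Spec(E\otimes_kk')$ of $W$ is a $\Gamma$-torsor over $\Spec A_K$.

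\smallskip
\emph{Step 1. We make the thickness of each node a square.} \'Etale locally, $W$ is \'etale over $N(R_1,a)$, with $R_1$ \'etale over $R'$ and $a\in R_1$ \cite[\S2.3.1]{T3}. Since \'etale extensions do not change value groups, we can shrink and rescale $x$ so that $a\in R'$. Thus $W$ has a finite \'etale covering by schemes that are \'etale over rings $N(R',a_j)$. We can take $a_j\neq0$, because the generic fiber is smooth.

Let $b_j$ be a root of $Z^2+\pi a_jZ-a_j$. It is separable over $k'$ and integral over $R$. We have $b_j^2=a_j(1-\pi b_j)$, and $1-\pi b_j$ is a unit. After enlarging $k'$ and rescaling $x$, we may therefore assume that $a_j=b_j^2$.

\smallskip
\emph{Step 2. We cut each node in half.} Let $I\subset\O_W$ be the first Fitting ideal of $\Omega^1_{W/R'}$. In the charts above it is $(x,y)$. Let $W'$ be the normalization, in the generic fiber, of the blow-up of $I$, and put $J=I\O_{W'}$. The construction is $\Gamma$-equivariant and commutes with \'etale base change.

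For $N(R',b_j^2)$, the $x$-chart of the blow-up is $R'[x,z^2]$, where $z=b_j/x$. By Lemma~\ref{closed}, its normalization is the finite extension $R'[x,z]\cong N(R',b_j)$. The $y$-chart is symmetric. Hence $W'$ is finite over the blow-up. Moreover, \'etale locally $W'$ is \'etale over $R'[x,z]/(xz-b_j)$, with $J=(x)$.

\smallskip
\emph{Step 3. We find coordinates near an orbit.} Let $\Theta$ be the $\Gamma$-orbit of a closed point $w\in W'$. The sheaf $\LL=J\otimes\omega_{W/R'}^{\otimes\nu}$ is ample on $W'$ for large $\nu$, so $\Theta$ lies in an affine open.

Suppose that $w$ is a node of its fiber. Let $u$ generate the invertible ideal $J$ near $\Theta$. Take a chart at $w$ as in Step 2. By Lemma~\ref{constants} there is a balanced $b\in R'$ that is a unit multiple of $b_j$ at $w$. Put $v=b/u$. In the chart, $u$ and $v$ are unit multiples of $x$ and $z$. So the map $(u,v)$ to $\Spec N(R',b)$ induces an isomorphism of completed local rings on the geometric fiber, and it is \'etale at $w$ by the fiberwise criterion. This argument applies to any generators of $J$ and $bR'$. Both ideals are $\Gamma$-stable, so $v$ is regular and $(u,v)$ is \'etale at every point of $\Theta$.

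Suppose instead that $w$ is a smooth point. At each point of $\Theta$ there is a local unit whose differential generates $\Omega^1_{W'/R'}$. This property depends only on the class modulo the square of the maximal ideal. By the Chinese remainder theorem, one function $u$ has it at all points of $\Theta$. Put $b=1$ and $v=1/u$.

In both cases $\gamma u/u$ and $\gamma v/v$ are units along $\Theta$ for all $\gamma\in\Gamma$. Each $f\in\Phi$ is integral over $A$, hence regular on $W'$. By Lemmas~\ref{units} and~\ref{constants}, $f/(c_fu^mv^n)$ is a unit at $w$ for some balanced $c_f\in R'$ and $m,n\geq0$. The group $\Gamma$ changes $f,c_f,u,v$ only by units, so this ratio is a unit along $\Theta$.

Let $W_\Theta$ be an open neighborhood of $\Theta$ on which $(u,v)$ is \'etale and all these ratios are units.

\smallskip
\emph{Step 4. We descend the covering to $A$.} Some power of $\LL$ has a section $s$ whose non-vanishing locus $W'_s$ is affine and satisfies $\Theta\subset W'_s\subset W_\Theta$ \cite[II, 4.5.4]{EGA}. Replacing $s$ by $\prod_\gamma\gamma s$, we make it invariant. These opens contain all closed points of the quasi-compact scheme $W'$, so finitely many of them, say $W'_{s_1},\dots,W'_{s_r}$, cover it. After taking powers, the $s_i$ are sections of the same power of $\LL$.

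On the generic fiber, $(dT)^\nu$ is an invariant trivialization of $\LL$. It identifies the $s_i$ with elements of $(E\otimes_kk')^\Gamma=A_K$ that generate the unit ideal. Consider the dissection with members $A_i=A[s_1/s_i,\dots,s_r/s_i]$.

The morphism $(s_1:\dots:s_r)\colon W'\to\mathbf P^{r-1}_{Y_{R'}}$ is proper and affine, hence finite. Therefore $\O(W'_{s_i})$ is integral over $A_i$. It is integrally closed in its generic fiber by construction, so it is the ring $B$ that Definition~\ref{annular} attaches to $A_i$ and $F=k'$. By Step 3 and \eqref{criterion}, the restriction of the curve to $A_i$ is annular over $k'$.
\end{proof}

\section{Curves Over Semi-Valuation Rings}

We call a model $\Lambda$ a \emph{semi-valuation model} if $\pi\notin\Lambda^\times$ and every element of $\Lambda_K$ either lies in $\Lambda$ or has an inverse in $\Lambda$. These are examples of the semi-valuation rings of \cite{T2}.

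We will use the gluing of \'etale algebras \cite[Tag 08KQ]{Stacks}. Let $P_1\to P_0\leftarrow P_2$ be ring maps, the second surjective, and let $B_1,B_2$ be \'etale algebras over $P_1,P_2$ with a common base change $B_0$ to $P_0$. Then $B_1\times_{B_0}B_2$ is \'etale over $P_1\times_{P_0}P_2$.

\begin{prop}\label{curve-semival}
Every curve $\CC=(A,E,\Phi)$ over a semi-valuation model $\Lambda$ is piecewise annular.
\end{prop}
\begin{proof}
\emph{Step 1. We reduce modulo an ideal.} The set $\p=\bigcap_n\pi^n\Lambda$ is a proper ideal of $\Lambda_K$. It contains every non-unit $f$ of $\Lambda_K$, since each $f/\pi^n$ is a non-unit and so lies in $\Lambda$. Thus $\Lambda_K$ is local with residue field $k=\Lambda_K/\p$, and $R=\Lambda/\p$ is a valuation ring of $k$ as in Section~\ref{valuation}. We denote reduction modulo $\p$ by a bar. For a $\Lambda$-model $M$ with a cover $H$, we have three facts.
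\begin{enumerate}
\item[(i)] Since $\p M=\p M_K$, we have $\ov M=M_R$ and $M=\ov M\times_{\ov M_K}M_K$.
\item[(ii)] We have $\ov{H^+}=(\ov H)^+$. Indeed, if the class of $h\in H$ is integral over $\ov M$, then some monic polynomial over $M$ sends $h$ into $\p H\subset H^+$, and so $h\in H^+$.
\item[(iii)] If $h\in H$ is a unit modulo $\p$, it becomes a unit when $M$ is replaced by $M[1/s]$ for a suitable $s\in1+\p M$. Indeed, the norm of $h$ divides such an $s$ in $M_K$.
\end{enumerate}
We refer to the operation in (iii) as \emph{shrinking}. It is a move (a), and it does not change $\ov M$.

\smallskip
\emph{Step 2. We lift the solution.} Proposition~\ref{curve-val}, applied to $\CC_R$, gives an extension $k'/k$ and generators $\ov s_i$ of the unit ideal of $\ov A_K$. Lifting the minimal polynomial of a primitive element gives a cover $F$ of $\Lambda$ that is local with $\ov F=k'$. Lift the $\ov s_i$ to $A_K$. After shrinking $A$, the lifts generate the unit ideal. Passing to a member of the resulting dissection, we may assume that $\CC_R$ is annular over $k'$.

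Put $B=(E\otimes_{\Lambda_K}F)^+$. By (ii), we can lift $\ov b,\ov c_f$ to $b,c_f\in F^+$ and $\ov u$ to $u\in B$. The elements $b$ and $c_f$ are units of $F$. By (iii), we may assume that $u$ and $du/dT$ are units of $B_K$. Put $v=b/u$. By (i), $v$ lies in $B$, and the ratios $f/(c_fu^mv^n)$ lie in $B^\times$.

Next, write $\ov u^e\in\ov a\cdot\ov B^\times$ with $a\in A_K$. After shrinking, $a$ is a unit, and then $u^e/a\in B^\times$ by (i). So $u$ is balanced. The same argument applies to $b$ and $c_f$, with no shrinking because $\Lambda_K$ is local. Hence $v$ is balanced too.

Finally, put $P=N(F^+,b)$. The map $\ov P\to\ov B$ is \'etale by assumption, and $P_K\to B_K$ is \'etale because $du/dT$ is a unit. By (i) and gluing, $P\to B$ is \'etale.
\end{proof}

\section{Curves Over General Bases}

\begin{lemma}\label{limit}
Let $\CC$ be a curve over $D$, and let $D_\infty=\colim D_\lambda$ be a filtered colimit of $D$-models. If $\CC_{D_\infty}$ is piecewise annular, then so is $\CC_{D_\lambda}$ for all large $\lambda$.
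\end{lemma}
\begin{proof}
The cover $F$ and the dissection come from a finite stage. Treating the members one at a time, we may assume that $\CC_{D_\infty}$ is annular over $F=\colim F_\lambda$. Integral closure commutes with filtered colimits, so $F^+=\colim F_\lambda^+$ and $B=\colim B_\lambda$. Thus $b,u,v,c_f$ come from a finite stage, together with the finitely many identities that express balancedness and condition (2).

Put $P_\lambda=N(F_\lambda^+,b)$. The \'etale algebra $B$ descends to \'etale $P_\lambda$-algebras $C_\lambda$. The algebras $(C_\lambda)_K$ and $(B_\lambda)_K$ are finitely presented over $(P_\lambda)_K$, are compatible with base change, and agree in the colimit. So we may identify them. For large $\lambda$, the generators of $C_\lambda$ over $P_\lambda$ lie in $B_\lambda$, and the generators of $A_{D_\lambda}$ over $D_\lambda$ lie in $C_\lambda$. Then $C_\lambda=B_\lambda$ by Lemma~\ref{closed}.
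\end{proof}

\begin{thm}\label{curve-general}
For every curve $\CC$ over a model $D$, there is a dissection $\{D_j\}$ of $D$ such that each $\CC_{D_j}$ is piecewise annular.
\end{thm}
\begin{proof}
Call a $D$-model $D'$ \emph{bad} if the theorem fails for $\CC_{D'}$. By Lemma~\ref{limit}, a filtered colimit of bad models is bad.

Suppose that $D$ is bad. Consider the bad $D$-models $D'$ for which $D'_K$ is a localization of $D_K$. There is at most one $D$-algebra map from one of them to another, so their isomorphism classes form a partially ordered set. By Zorn's lemma it has a maximal element $\Lambda$.

Let $f\in\Lambda_K$. The pair $(1,f)$ dissects $\Lambda$ into $\Lambda[f]$ and $\Lambda[1/f]$. One of these is bad, so it equals $\Lambda$. Hence $f$ lies in $\Lambda$ or has an inverse in $\Lambda$. Also $\pi\notin\Lambda^\times$, since otherwise a move (a) would replace $A_\Lambda$ by zero and $\CC_\Lambda$ would be piecewise annular. So $\Lambda$ is a semi-valuation model, which contradicts Proposition~\ref{curve-semival}.
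\end{proof}

\section{Schematic Version of Local Uniformization}

\begin{defn}
Let $K'/K$ be a finite extension. A \emph{standard algebra} is an algebra
\[
P=\bigotimes_{j=1}^l\O_{K'}[t_{j,0},\dots,t_{j,n_j}]/(t_{j,0}\cdots t_{j,n_j}-c_j),
\]
taken together with its set of \emph{variables} $t_{j,i}$. Here $l\geq1$, $n_j\geq0$ and $c_j\in\O_{K'}\setminus\{0\}$. If $K$ is discretely valued, we require that $l=1$ and that $c_1$ be a uniformizer of $K'$.

A \emph{chart} for a cover $E$ of an $\O_{K'}$-model is an \'etale $\O_{K'}$-algebra map $P\to E^+$, with $P$ standard, that sends the variables to balanced elements. A \emph{monomial} in this chart is a unit of $E^+$ times a product of variables, with repetitions allowed.
\end{defn}

If $t$ is a variable of a standard algebra $P$, then $N(P,t)$ is again standard: the variable $t$ has been replaced by the two variables $x$ and $y$. Every standard algebra arises in this way, in $\sum n_j$ steps, from one whose underlying ring is $\O_{K'}$. In particular, $P$ is integrally closed in $P_K$ by Lemma~\ref{closed}.

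\begin{lemma}\label{cut}
Let $E$ be a cover of an $\O_{K'}$-model $A$. Let $t_1,\dots,t_r$ be variables of a standard algebra $P$, not necessarily distinct, with $r\geq0$. Suppose that $N(P,t_1\cdots t_r)\to E^+$ is an \'etale map for which the images $u,v$ of $x,y$ and the images of the variables of $P$ are balanced. Then $A$ has a dissection such that, over each member, $E$ has a chart in which $u$, $v$ and the variables of $P$ are monomials.
\end{lemma}
\begin{proof}
If $r=1$, the given map is such a chart. If $r=0$, then $u$ and $v$ are units, and we use that $N(P,1)=N(P,t)[1/x]$ for any variable $t$.

Let $r\geq2$, and put $t'=t_2\cdots t_r$. The maps
\begin{align*}
N(P,t_1t')&\to N(P,t_1),&(x,y)&\mapsto(x,t'y),\\
N(P,t_1t')&\to N(P,t'),&(x,y)&\mapsto(t_1x,y)
\end{align*}
become isomorphisms after inverting $\pi$. The base changes of $E^+$ along them are \'etale over $N(P,t_1)$ and $N(P,t')$. By Lemma~\ref{closed} they are integrally closed subrings of $E$, namely $E^+[t_1/u]$ and $E^+[u/t_1]$.

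Since $u/t_1$ is balanced, $(u/t_1)^e\in f\cdot(E^+)^\times$ for some $f\in A_K^\times$. The pair $(1,f)$ dissects $A$ into $A[1/f]$ and $A[f]$. The ring $E^+[t_1/u]$ contains $A[1/f]$ and is integral over it, so it is the integral closure of $A[1/f]$ in $E$. Likewise, $E^+[u/t_1]$ is the integral closure of $A[f]$.

The new coordinates $(u,t_1/u)$ and $(u/t_1,v)$ are balanced. In each case, $u$ and $v$ are products of the new coordinates and variables of $P$. We conclude by induction on $r$.
\end{proof}

\begin{thm}\label{schematic}
Let $A$ be a finitely generated model with $A_K$ \'etale over $K[T_1,\dots,T_d]$. Let $E$ be a cover of $A$, and let $\Phi\subset E^+$ be a finite set of balanced elements. For every large enough finite Galois extension $K'/K$, there is a dissection of $A_{\O_{K'}}$ such that each member $A'$ has
\begin{itemize}
\item a Galois cover $E'$ with an $A$-algebra map $E\to E'$, and
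\item a chart for $E'$ in which the elements of $\Phi$ are monomials.
\end{itemize}
If $d=0$, one can arrange that each $E'^+$ is $\O_{K'}$ or zero.
\end{thm}
\begin{proof}
We use induction on $d$. Note that it suffices to prove the theorem for each member of a dissection of $A$, and that the zero ring needs no argument.

\smallskip
\emph{Step 1. The case $d=0$.} Let $K'$ split $E$. The primitive idempotents of $A_K\otimes_KK'$ dissect $A_{\O_{K'}}$ into rings lying between $\O_{K'}$ and $K'$. Each of them is $\O_{K'}$ or $K'$, and a move (a) replaces $K'$ by zero. For a member $A'=\O_{K'}$, take $E'=K'$ and any $A$-algebra map $E\to K'$. If $K$ is discretely valued, take $P=\O_{K'}[t]/(t-\varpi)$ for a uniformizer $\varpi$ of $K'$. Otherwise, take one factor $\O_{K'}[t]/(t-c)$ for $c=\pi$ and one for the image $c$ of each element of $\Phi$.

\smallskip
\emph{Step 2. We make the fibers annular.} Let $d\geq1$. Replace $E$ by a Galois cover to which it maps, and call the group $G$. Rescale the $T_i$ so that they lie in $A$. Then $(A,E,\Phi)$ is a curve over $D=\O_K[T_1,\dots,T_{d-1}]$. By Theorem~\ref{curve-general}, after dissecting $D$ and then $A$, we may assume that it is annular over a cover $F$ of $D$. The new $D$ is still finitely generated, and $D_K$ is \'etale over $K[T_1,\dots,T_{d-1}]$. Let $b,u,v,c_f$ be as in Definition~\ref{annular}.

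\smallskip
\emph{Step 3. We uniformize the base and cut.} Apply the induction hypothesis to $D$, $F$ and the set $\{b\}\cup\{c_f:f\in\Phi\}$. For all large $K'$ we get a dissection of $D_{\O_{K'}}$, which we pull back to $A_{\O_{K'}}$. Let $D'$ be a member, with Galois cover $F'$, group $H$ and chart $P\to F'^+$. Then
\[
E'=E\otimes_{D_K}F'
\]
is a Galois cover of $A_{D'}$ with group $G\times H$, since it is the product of a $G$-torsor and an $H$-torsor.

By Lemma~\ref{base-change}, $E'^+$ is \'etale over $N(F'^+,b)$. The element $b$ is a unit times a product $t_1\cdots t_r$ of variables of $P$, and we absorb this unit into $v$. Then $E'^+$ is \'etale over $N(P,t_1\cdots t_r)$. Since the $c_f$ are monomials, each $f\in\Phi$ is a unit times a product of copies of $u$, $v$ and variables of $P$. Lemma~\ref{cut} finishes the proof.
\end{proof}

\section{Analytic Version of Local Uniformization}

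A hat denotes $\pi$-adic completion. We use algebraization in the following form.

\begin{thm}[{Elkik \cite{Elkik}; see \cite[Theorem 3.1.3]{T3}}]\label{elkik}
An affine admissible formal $\O_K$-scheme with smooth generic fiber is isomorphic to $\Spf\wdh A$ for a finitely generated model $A$ with $A_K$ smooth over $K$.
\end{thm}

We also use two standard facts about a finite module over an $\O_{K'}$-algebra of topologically finite type: it is complete and separated, and it is finitely presented if it has no $\pi$-torsion \cite[7.3/8 and 7.3/4]{Bosch}.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1. The construction.} Cover $\X$ by finitely many affine opens $\Spf\wdh A$ as in Theorem~\ref{elkik}. A move (b) dissects each $A$ into models whose generic fibers are \'etale over affine spaces. Apply Theorem~\ref{schematic} to all of these, with the trivial cover, $\Phi=\varnothing$, and a common field $K'$. We obtain finitely generated $\O_{K'}$-models $A_i$, Galois covers $E_i$ with groups $G_i$, and charts $P_i\to B_i=E_i^+$.

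Put $\X'_i=\Spf\wdh B_i$, omitting those that are empty. The group $G_i$ acts on $B_i$ over $A_i$, so the composite $g_i\colon\X'_i\to\Spf\wdh A_i\to\X_{\O_{K'}}$ is $G_i$-invariant.

A move (a) does not change the completion. A move (b) replaces a model by the standard affine charts of its blow-up along $(\pi^nf_1,\dots,\pi^nf_r)$, for large $n$. This ideal contains a power of $\pi$. The completed blow-up is thus an admissible formal blow-up, and hence a rig-isomorphism \cite[\S8.2 and 8.4/2]{Bosch}. So $\{\Spf\wdh A_i\to\X_{\O_{K'}}\}$ is a composition of Zariski coverings and rig-isomorphisms. In particular, the generic fibers $U_i$ of the $\Spf\wdh A_i$ form an affinoid open covering of $\X_{K'}$.

From now on we drop the index $i$.

\smallskip
\emph{Step 2. The torsor.} The ring $B$ is finitely generated over $\O_{K'}$ and integral over $A$, so it is finite over $A$. Therefore $B\otimes_A\wdh A$ is complete and equals $\wdh B$. Hence $\wdh B[1/\pi]=E\otimes_A\wdh A$ is a $G$-torsor over $\wdh A[1/\pi]$. This proves (1).

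\smallskip
\emph{Step 3. The quotient.} Put $C=\wdh B^G$. The finite $\wdh A$-module $\wdh B/C$ has no $\pi$-torsion, so it is finitely presented. Hence $C$ is finite over $\wdh A$, and $\Spf C$ is admissible. By Step 2 we have $C[1/\pi]=\wdh A[1/\pi]$, so $\Spf C\to\Spf\wdh A$ is a rig-isomorphism.

As for any finite group acting on a ring, $\Spec C$ is the topological quotient of $\Spec\wdh B$. The same then holds for the closed subsets $\pi=0$. For $f\in C$, the completed localization $C\langle1/f\rangle$ is flat over $C$, and $\wdh B\langle1/f\rangle=\wdh B\otimes_CC\langle1/f\rangle$. Thus $\wdh B\langle1/f\rangle^G=C\langle1/f\rangle$. So $\Spf C$ is the orbit space with the sheaf of invariant functions, which is the geometric quotient $\X'/G$. Together with Step 1, this proves (2).

\smallskip
\emph{Step 4. The chart and the fibration.} Completing the chart gives an \'etale morphism $\X'\to\Spf\wdh P$, which proves (3).

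Let $d$ be the relative dimension of $P$. If $d=0$, then $\X'=\Spf\O_{K'}$ and (4) is trivial. Otherwise there is a chain
\[
\O_{K'}=P^{(0)}\to P^{(1)}\to\dots\to P^{(d)}=P,\qquad P^{(j)}=N(P^{(j-1)},t_j),
\]
in which each $t_j$ is invertible on the generic fiber. The completion of each step is a rig-smooth semi-stable curve. The top step remains one after composition with the \'etale morphism $\X'\to\Spf\wdh P$. This proves (4).
\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[AdJ]{AdJ} D. Abramovich and A. J. de Jong, \emph{Smoothness, semistability, and toroidal geometry}, J. Algebraic Geom. \textbf{6} (1997), 789--801.

\bibitem[ALPT]{ALPT} K. Adiprasito, G. Liu, I. Pak and M. Temkin, \emph{Log smoothness and polystability over valuation rings}, arXiv:1806.09168.

\bibitem[Bos]{Bosch} S. Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

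\bibitem[DHZ]{DHZ} D. Dais, C. Haase and G. Ziegler, \emph{All toric local complete intersection singularities admit projective crepant resolutions}, Tohoku Math. J. \textbf{53} (2001), 95--107.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II, IV, Publ. Math. IH\'ES, 1961--1967.

\bibitem[Elk]{Elkik} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[Har]{Hartl} U. Hartl, \emph{Semi-stable models for rigid-analytic spaces}, Manuscripta Math. \textbf{110} (2003), 365--380.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

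\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tem10]{T1} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010), 603--677.

\bibitem[Tem11]{T2} M. Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. \textbf{185} (2011), 1--42.

\bibitem[Tem17]{T3} M. Temkin, \emph{Altered local uniformization of Berkovich spaces}, Israel J. Math. \textbf{221} (2017), 585--603.

\bibitem[Zav]{Z} B. Zavyalov, \emph{Altered local uniformization of rigid-analytic spaces}, arXiv:2102.04752.

\end{thebibliography}

\end{document}
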